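\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\arb}{arb}

\title{A geometric proof that gadgets for Euler tours cannot simulate A-trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Take a connected graph with even degrees and four dangling edges, and let $n_1,n_2,n_3$ count its decompositions into two trails, according to the way the trails pair up the dangling edges. We show that $1/n_1$, $1/n_2$ and $1/n_3$ satisfy the triangle inequality. It follows that such gadgets cannot simulate the vertex of an A-trail, even approximately. This answers a question of Ge and \v{S}tefankovi\v{c} from 2010.

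	More generally, we show that the transition weights whose reciprocals satisfy the triangle inequality form a class that is closed under all gadget constructions. The proofs express the numbers $n_i$ as integrals, and then use the log-concavity of marginals.
\end{abstract}

\maketitle

\section{Introduction}

An Euler tour can pair up the edges at a vertex of degree four in three ways. In reductions between counting problems, one gives different weights to these three possibilities by replacing the vertex with a \emph{gadget}, that is, a graph with four dangling edges. A tour passes through the gadget along two trails. Let $n_1,n_2,n_3$ be the numbers of decompositions of the gadget into two trails that realize the three pairings of the dangling edges. The triple $(n_1,n_2,n_3)$, normalized to have sum $1$, is the \emph{signature} of the gadget.

Counting the Euler tours of an undirected graph is \#P-complete by a theorem of Brightwell and Winkler \cite{BW}. Qi Ge and Daniel \v{S}tefankovi\v{c} \cite{GS} used gadgets to extend this to $4$-regular planar graphs. They also studied A-trails. These are the Euler tours of a graph with a rotation system in which consecutive edges are always neighbors in the rotation. An A-trail can use only two of the three pairings at a vertex of degree four, so such a vertex has signature $(\frac12,\frac12,0)$. Ge and \v{S}tefankovi\v{c} showed that approximately counting Euler tours reduces to approximately counting A-trails in $4$-regular graphs, and that A-trail gadgets attain every rational signature with entries smaller than $1$. Looking for a reduction in the other direction, they asked whether the signature $(\frac12,\frac12,0)$ can be simulated, exactly or approximately, by $4$-regular gadgets without a rotation system \cite[Sections 1 and 5]{GS}. They expected the answer to be negative.

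It is not hard to see that $n_1,n_2,n_3$ are positive for a connected gadget, so the substance of the question is approximate simulation. Here we show that it is impossible, even if vertices of any even degree are allowed. The obstruction is the following inequality.

\begin{thm}\label{thm:main}
	For every connected gadget, the numbers $n_1,n_2,n_3$ are positive, and for $\{i,j,k\}=\{1,2,3\}$ we have
	$$\frac1{n_k}\leq \frac1{n_i}+\frac1{n_j}.$$
\end{thm}

\begin{coroll}\label{cor:no_simulation}
	The signature of any gadget differs from $(\frac12,\frac12,0)$ by at least $\frac{3-\sqrt5}{4}>0.19$ in some coordinate.
\end{coroll}

In fact, Ge and \v{S}tefankovi\v{c} work in a setting where the three pairings at a vertex may carry weights. Our inequality is preserved in this setting too. Let
$$\mathcal{R}=\{\lambda\in\R_{\geq0}^3 \mid \lambda_i\lambda_j\leq \lambda_k(\lambda_i+\lambda_j)\text{ whenever }\{i,j,k\}=\{1,2,3\}\}.$$
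A positive vector belongs to $\mathcal R$ if and only if the reciprocals of its entries satisfy the triangle inequality.

\begin{thm}\label{thm:weighted}
	Suppose that some vertices of degree four of a gadget carry weight vectors from $\mathcal{R}$. Then the triple of weighted counts $(n_1,n_2,n_3)$ also belongs to $\mathcal{R}$.
\end{thm}

The proofs are geometric. By the BEST theorem, counting Euler tours amounts to counting spanning arborescences in all the Eulerian orientations. T\'othm\'er\'esz \cite{Toth} showed that the arborescences of an Eulerian digraph index a triangulation of a root polytope. These root polytopes are the facets of one convex body, the symmetric edge polytope of the cographic matroid, as was pointed out by Bandekar, Csikv\'ari, Mascuch, T\'ark\'anyi, Telekes and T\'othm\'er\'esz \cite{extremal}. We take the norm defined by this body, and integrate out the coordinates of the dangling edges. This expresses $n_1$ and $n_2$ as integrals involving a single function $Z$ of one real variable, with $Z(0)\leq n_3$. The function $Z$ is log-concave by Pr\'ekopa's theorem, and a tangent line to $\log Z$ at $0$ gives the inequality.

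We note that Ge and \v{S}tefankovi\v{c} also describe an explicit region $S$ of signatures that can be approximated by gadgets. They show that $S$ is closed under gluing two gadgets along two edges, and they conjecture that no signature lies outside $S$ \cite[Section 5.2]{GS}. We do not prove this more precise conjecture, since our region is slightly larger than $S$. However, the two boundaries agree to second order at the corners of the simplex of signatures, and the best possible constant in Corollary \ref{cor:no_simulation} is less than $0.202$; see Section \ref{ssec:sharp}. Closure properties under gadget constructions are also known for the eight-vertex model \cite{CLLY}, where there is no requirement that the edges form a single tour.

\section{Preliminaries}

\subsection{Euler tours and gadgets}

Graphs are finite, and they may have loops and parallel edges. Each edge consists of two half-edges. A \emph{transition} at a vertex is a partition of the incident half-edges into pairs. A choice of a transition at each vertex decomposes the edge set into trails. An \emph{Euler tour} is a choice that gives a single closed trail. In a digraph, we require that incoming half-edges are paired with outgoing ones.

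For a connected Eulerian digraph $D$, let $\arb(D)$ be the number of spanning arborescences with a given root. This number does not depend on the root. Below, $\deg(w)$ is the sum of the indegree and the outdegree of $w$.

\begin{thm}[BEST theorem, \cite{AEdB,TS}]\label{thm:BEST}
	The number of Euler tours of a connected Eulerian digraph $D$ is $\arb(D)\prod_{w}(\deg(w)/2-1)!$.
\end{thm}

\begin{defn}[gadget, route set]
	A \emph{gadget} $G$ is a graph with four additional half-edges, called \emph{legs} and labeled $0,1,2,3$, such that each vertex has positive even degree when the legs are counted. A \emph{route set} of $G$ is a choice of transitions that creates no closed trail. It decomposes $G$ into two trails, called \emph{routes}, that begin and end with legs. A route set has \emph{type} $i$ if one of its routes connects leg $0$ to leg $i$. We denote the number of route sets of type $i$ by $n_i(G)$.
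\end{defn}

If a disconnected gadget has a route set, then it has two components with two legs each. Hence all of its route sets have the same type, and $(n_1,n_2,n_3)\in\mathcal R$ holds trivially, with or without weights. Subdividing edges does not change the counts. Therefore, \emph{from now on we assume that gadgets are connected and have no loops}. We write $E$ for the set of edges of $G$, not including the legs, and we put
$$\kappa=\prod_{w\in V(G)}(\deg(w)/2-1)!.$$

The following gadget will be used as a tool.

\begin{ex}[{\cite[Lemma 1]{GS}}]\label{ex:chain}
	The \emph{chain of length $m$} is a path with $m+1$ vertices in which each edge is doubled. Legs $0,1$ are attached to the first vertex, and legs $2,3$ to the last one. At each vertex, one transition turns the trails back, and two transitions let them pass. We get a route set if and only if the trails are turned back at no more than one vertex. Hence $(n_1,n_2,n_3)=2^m(m+1,1,1)$.
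\end{ex}

\subsection{Eulerian orientations and root polytopes}\label{ssec:root}

Let $H$ be a connected loopless graph with even degrees. Fix a reference orientation of $H$ and a spanning tree $T$, and let $d=|E(H)-T|$. We identify $\R^d$ with the space of vectors in $\R^{E(H)}$ that vanish on $T$. For an Eulerian orientation $O$ of $H$, let $f_O(e)=1$ if $O$ agrees with the reference orientation on $e$, and let $f_O(e)=-1$ otherwise. Then $f_O$ is a circulation.

Take the matrix whose rows are the signed fundamental cycles of $T$, and denote its columns by $a_e\in\Z^d$. This matrix is totally unimodular, and each circulation $f$ satisfies $f(e)=\langle f,a_e\rangle$ for every edge $e$. The matrix with columns $f_O(e)a_e$ represents the oriented dual of the graphic matroid of $O$. The convex hull of these columns is the \emph{root polytope} $\mathcal Q_O$. It lies in the hyperplane $\langle f_O,x\rangle=1$.

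\begin{thm}[{\cite[Theorem 4.1]{Toth}}]\label{thm:triangulation}
	Fix a vertex of $H$. The simplices $\conv\{f_O(e)a_e\mid e\notin F\}$, where $F$ runs over the spanning arborescences of $O$ rooted at this vertex, form a triangulation of $\mathcal Q_O$.
\end{thm}

For $x\in\R^d$ and an Eulerian orientation $O$, put
$$\|x\|=\max_{O'}\,\langle f_{O'},x\rangle\qquad\text{and}\qquad C_O=\{x\in\R^d\mid \langle f_O,x\rangle=\|x\|\},$$
where the maximum is taken over all Eulerian orientations of $H$. The cones $C_O$ cover $\R^d$, and any two of them meet in a set of measure zero. The next statement is an integral form of the correspondence in \cite{extremal} between Eulerian orientations and facets. We include the short proof.

\begin{prop}\label{prop:cone}
	For each Eulerian orientation $O$, we have $\int_{C_O}e^{-\|x\|}\,dx=\arb(O)$.
\end{prop}
\begin{proof}
	Let $P$ be the polytope of circulations $f$ with $|f(e)|\leq 1$ for each edge $e$. Its vertices are integral by total unimodularity. For an integral $f\in P$, the edges with $f(e)=0$ form a subgraph with even degrees. If there are such edges, then they contain a cycle, and $f$ can be moved in both directions along this cycle within $P$. Hence the vertices of $P$ are exactly the vectors $f_O$.

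	It follows that $C_O$ is the normal cone of $P$ at $f_O$. The defining inequalities of $P$ that are tight at $f_O$ are $\langle f,f_O(e)a_e\rangle\leq1$ for $e\in E(H)$. Thus $C_O$ is the cone over $\mathcal Q_O$. By Theorem \ref{thm:triangulation}, it is subdivided into $\arb(O)$ simplicial cones. The generators $b_1,\dots,b_d$ of such a cone have determinant $\pm1$, and $\|\sum\mu_lb_l\|=\sum\mu_l$ whenever $\mu_1,\dots,\mu_d\geq0$. Hence each simplicial cone contributes $1$ to the integral.
\end{proof}

\subsection{Marginals of log-concave functions}

We need the following form of Pr\'ekopa's theorem. Here and later, an integral over $\R^0$ means evaluation at the only point.

\begin{thm}[{\cite{Prekopa}}]\label{thm:Prekopa}
	Let $\varphi\colon\R^r\times\R\to\R$ be convex, and suppose that $Z(u)=\int_{\R^r}e^{-\varphi(y,u)}\,dy$ is finite for each $u$. Then $\log Z$ is concave.
\end{thm}

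\section{An integral formula for the number of route sets}\label{sec:formula}

In this section, we express $n_1,n_2,n_3$ in terms of three convex functions.

Let $G$ be a gadget, and let $H$ be the graph obtained by joining the four legs to a new vertex $v$. The Eulerian orientations of $H$ will also be called Eulerian orientations of $G$. Fix a reference orientation in which the legs point towards $v$. For an Eulerian orientation $O$, the values of $f_O$ on the legs $0,1,2,3$ form the \emph{leg vector} of $O$. Up to sign, it is one of
$$\sigma_1=(1,1,-1,-1),\qquad \sigma_2=(1,-1,1,-1),\qquad \sigma_3=(1,-1,-1,1).$$
We say that $O$ has \emph{class} $i$ if its leg vector is $\pm\sigma_i$.

\begin{claim}\label{cl:class}
	For $\{i,j,k\}=\{1,2,3\}$, we have
	$$\kappa\sum_{O\text{ of class }i}\arb(O)=2(n_j+n_k)>0.$$
\end{claim}
\begin{proof}
	By Theorem \ref{thm:BEST}, the left-hand side counts the Euler tours of the orientations of class $i$. If we cut a directed Euler tour of $H$ at $v$, we get a route set with a direction on both routes. Conversely, two directed routes can be joined to a directed Euler tour in exactly one way. Take a route set of type $j$. However we direct its routes, one of the legs $0$ and $j$ points towards $v$ and the other one points away from $v$, so the class is not $j$. Each of the two other classes arises from two of the four choices of directions. This proves the equality.

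	Now join leg $0$ with leg $i$ to an edge, and join the two other legs to another edge. The resulting graph is connected and has even degrees, so it has an Euler tour. The transitions of this tour form a route set of $G$ whose type is not $i$. Hence $n_j+n_k>0$.
\end{proof}

In particular, each of the six leg vectors occurs. Fix a spanning tree $T$ of $G$. For $y\in\R^{E-T}$, define
\begin{equation}\label{eq:h}
\begin{gathered}
	N_i(y)=\max\{\langle f_O,y\rangle\mid O\text{ has leg vector }\sigma_i\},\\
	h_i(y)=\frac{N_i(y)+N_i(-y)}2,\qquad h=\max\{h_1,h_2,h_3\}.
\end{gathered}
\end{equation}
These functions are convex. Reversing all edges shows that $N_i(-y)$ is the maximum of $\langle f_O,y\rangle$ over the orientations with leg vector $-\sigma_i$.

\begin{thm}\label{thm:formula}
	For $i=1,2,3$, we have
	$$n_i(G)=\kappa\int_{\R^{E-T}}e^{-h(y)}\bigl(1+h(y)-h_i(y)\bigr)\,dy.$$
\end{thm}

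For the proof, we need an exchange property. It is a special case of the well-known M-convexity of minimum cost flows \cite{Murota}.

\begin{lemma}\label{lem:exchange}
	For $\{i,j,k\}=\{1,2,3\}$, we have $h_i\leq\max\{h_j,h_k\}$. That is, at each point, at least two of $h_1,h_2,h_3$ are equal to $h$.
\end{lemma}
\begin{proof}
	Fix $y$. Choose Eulerian orientations $O$ and $O'$ with leg vectors $\sigma_i$ and $-\sigma_i$ such that $2h_i(y)=\langle f_O+f_{O'},y\rangle$. The edges where $O$ and $O'$ differ form an Eulerian subdigraph of $O$, and all four legs belong to it. Hence there is a cycle through $v$ that is directed in $O$, and is directed the opposite way in $O'$. This cycle contains exactly two legs.

	Reverse the cycle in both orientations. We obtain two Eulerian orientations, and $f_O+f_{O'}$ does not change. The new leg vectors are $\tau$ and $-\tau$, where $\tau$ differs from $\sigma_i$ in exactly two places. Thus $\tau\in\{\pm\sigma_j,\pm\sigma_k\}$, and so $2h_i(y)\leq2\max\{h_j(y),h_k(y)\}$.
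\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
	We apply Section \ref{ssec:root} to $H$, using the spanning tree formed by $T$ and leg $0$. The points of $\R^d$ are then pairs $(x,y)$, where $y\in\R^{E-T}$, and $x=(0,x_1,x_2,x_3)$ is indexed by the legs. Put
	$$s_i=\langle\sigma_i,x\rangle+\frac{N_i(y)-N_i(-y)}2.$$
	The maximum of $\langle f_O,(x,y)\rangle$ over the orientations of class $i$ is
	$$\max\{\langle\sigma_i,x\rangle+N_i(y),\ -\langle\sigma_i,x\rangle+N_i(-y)\}=|s_i|+h_i(y).$$
	Hence $\|(x,y)\|=\max_i\,(|s_i|+h_i(y))$, and the union of the cones $C_O$ of class $i$ is the set where this maximum is attained at $i$.

	Fix $y$, and let us integrate $e^{-\|(x,y)\|}$ over those $x$ for which $(x,y)$ is in this set. The map $(x_1,x_2,x_3)\mapsto(s_1,s_2,s_3)$ is affine. Its matrix has entries $1$ on the diagonal and $-1$ elsewhere, so its determinant is $-4$. Write $q=|s_i|+h_i$. For each $q>h$, there are two possible values of $s_i$, while $s_j$ and $s_k$ range over intervals of lengths $2(q-h_j)$ and $2(q-h_k)$. Values $q<h$ do not occur. With the notation $\delta_l=h-h_l$, the integral is
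	$$\frac{8}{4}\int_h^\infty e^{-q}(q-h_j)(q-h_k)\,dq=2e^{-h}(2+\delta_j+\delta_k+\delta_j\delta_k).$$
	Here $\delta_j\delta_k=0$ by Lemma \ref{lem:exchange}. Now we integrate over $y$. By Proposition \ref{prop:cone} and Claim \ref{cl:class}, we get
	$$n_j+n_k=\kappa\int e^{-h}(1+\delta_j)\,dy+\kappa\int e^{-h}(1+\delta_k)\,dy.$$
	This holds for all three pairs $\{j,k\}$, and the theorem follows.
\end{proof}

\begin{ex}
	For the chain of length $1$, the variable $y$ is a real number, $h_1(y)=0$, and $h_2(y)=h_3(y)=|y|$. The formula gives $n_1=\int e^{-|y|}(1+|y|)\,dy=4$ and $n_2=n_3=\int e^{-|y|}\,dy=2$, in agreement with Example \ref{ex:chain}.
\end{ex}

\section{The triangle inequality for the reciprocals}

We now prove an inequality for integrals of the form appearing in Theorem \ref{thm:formula}. We state it for general convex functions, because we will use it again for weighted gadgets.

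\begin{lemma}\label{lem:convex}
	Let $h_1,h_2,h_3\colon\R^r\to\R$ be convex functions with $h_3\leq\max\{h_1,h_2\}$, and let $h=\max\{h_1,h_2,h_3\}$. Suppose that the integrals
	$$I_i=\int_{\R^r}e^{-h}(1+h-h_i)\,dy\qquad(i=1,2,3)$$
	are finite. Then they are positive, and $1/I_3\leq 1/I_1+1/I_2$.
\end{lemma}
\begin{proof}
	Positivity is clear. By assumption, $h=\max\{h_1,h_2\}$. For $u\in\R$, let
	$$Z(u)=\int_{\R^r}e^{-\max\{h_1(y)+u,\ h_2(y)\}}\,dy.$$
	Then $0<Z(0)\leq I_3$, and $Z(u)\leq e^{|u|}Z(0)$ is finite. The maximum in the exponent is a convex function of $(y,u)$, so $\log Z$ is concave by Theorem \ref{thm:Prekopa}. Moreover, $Z(u)$ is nonincreasing and $e^uZ(u)$ is nondecreasing. Hence a supporting line of $\log Z$ at $0$ has slope $-p$ for some $0\leq p\leq1$, and
	\begin{equation}\label{eq:tangent}
		Z(u)\leq Z(0)e^{-pu}\qquad\text{for each }u\in\R.
	\end{equation}

	For $u\geq0$, we have $\max\{h_1+u,h_2\}=\max\{h_1+u,h\}$. Also,
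	$$\int_0^\infty e^{-\max\{h_1+u,\,h\}}\,du=e^{-h}(1+h-h_1).$$
	The same holds with $h_1$ and $h_2$ interchanged, and $\max\{h_1,h_2+u\}=u+\max\{h_1-u,h_2\}$. Therefore
	$$I_1=\int_0^\infty Z(u)\,du\qquad\text{and}\qquad I_2=\int_0^\infty e^{-u}Z(-u)\,du.$$
	Now \eqref{eq:tangent} gives $pI_1\leq Z(0)$ and $(1-p)I_2\leq Z(0)$. Thus
	$$\frac1{I_1}+\frac1{I_2}\geq\frac{p}{Z(0)}+\frac{1-p}{Z(0)}\geq\frac1{I_3}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	By Lemma \ref{lem:exchange} and Theorem \ref{thm:formula}, we can apply Lemma \ref{lem:convex} to the functions \eqref{eq:h}, taken in any order, and we have $n_i=\kappa I_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:no_simulation}]
	Suppose that each entry of the signature $(\alpha,\beta,\gamma)$ is within $\varepsilon\leq\frac12$ of the corresponding entry of $(\frac12,\frac12,0)$. By symmetry, we may assume that $\alpha\geq\beta$. Then $\frac12-\varepsilon\leq\beta\leq\frac12$, $\gamma\leq\varepsilon$ and $\alpha\geq1-\varepsilon-\beta$. As the signature belongs to $\mathcal R$,
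	$$\varepsilon(1-\varepsilon)\geq\gamma(1-\gamma)=\gamma(\alpha+\beta)\geq\alpha\beta\geq\beta(1-\varepsilon-\beta)\geq\tfrac12\bigl(\tfrac12-\varepsilon\bigr).$$
	The last step holds because $\beta(1-\varepsilon-\beta)$ is concave in $\beta$, and we have equality at both ends of the interval. Hence $4\varepsilon^2-6\varepsilon+1\leq0$, which gives $\varepsilon\geq\frac{3-\sqrt5}4$.
\end{proof}

\subsection{How far the inequality is from being sharp}\label{ssec:sharp}

For an odd prime $p$ and a positive integer $k$, Ge and \v{S}tefankovi\v{c} \cite[Lemma 2]{GS} construct a $4$-regular gadget whose three counts are, after relabeling the legs, proportional to
$$\frac{(k+1)^p+(k-1)^p}2,\qquad p(k+1)^{p-1},\qquad\frac{(k+1)^p-(k-1)^p}2.$$
If $p\to\infty$ and $p/k\to s>0$, then the direction of $(n_1,n_2,n_3)$ tends to that of
$$\Bigl(\frac{1+e^{-2s}}2,\ s,\ \frac{1-e^{-2s}}2\Bigr).$$
For this triple, $n_1(1/n_3-1/n_2)=1-\frac23s+O(s^2)$ as $s\to0$. Hence in the inequality $1/n_3-1/n_2\leq1/n_1$, the right-hand side cannot be multiplied by any constant smaller than $1$. For $s=3/7$, the limiting signature is $(0.4985\ldots,\ 0.3,\ 0.2014\ldots)$. Hence the best constant in Corollary \ref{cor:no_simulation} lies between $0.19$ and $0.202$.

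These limits form the boundary of the region $S$ of \cite{GS}. For a signature with $\alpha\geq\beta\geq\gamma$, membership in $S$ and in $\mathcal R$ means
$$\gamma\geq\frac{1-\beta}2\Bigl(1-e^{-2\beta/(1-\beta)}\Bigr)\qquad\text{and}\qquad\gamma\geq\frac{1+\beta-\sqrt{1-2\beta+5\beta^2}}2,$$
respectively. Both bounds are $\beta-\beta^2+O(\beta^3)$ as $\beta\to0$. It remains open whether an unweighted gadget can have its signature between the two curves.

\section{Gadgets with weighted vertices}

In this section, we prove Theorem \ref{thm:weighted}. We will introduce one new integration variable for each weighted vertex, in such a way that the functions $h_i$ remain convex.

Let $G$ be a gadget, and let $W$ be a set of vertices of degree four. At each $w\in W$, label the half-edges by $0,1,2,3$, and let transition $c$ be the one that pairs half-edge $0$ with half-edge $c$. Suppose that we are given a weight vector $\lambda^w\in\R_{\geq0}^3$ for each $w\in W$. The weight of a route set is the product over $w\in W$ of the weights $\lambda^w_c$ of the transitions that it uses. Let $n_i(G,\lambda)$ be the total weight of the route sets of type $i$. This is a linear function of each vector $\lambda^w$.

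For an Eulerian orientation $O$, let $c_w(O)\in\{1,2,3\}$ be the index for which the half-edges $0$ and $c_w(O)$ both enter $w$ or both leave $w$. This index does not change if we reverse all edges.

We first treat a special family of weights. For $t\in\R$, write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$, and put
$$\pi_1(t)=t^+,\qquad\pi_2(t)=t^-,\qquad\pi_3(t)=0.$$
For $t\in\R^W$, let $\lambda(t)$ be the weighting that assigns the vector $(1+t_w^+,\,1+t_w^-,\,1)$ to $w$. Define
\begin{equation}\label{eq:N_t}
	N_i(y,t)=\max\Bigl\{\langle f_O,y\rangle-\sum_{w\in W}\pi_{c_w(O)}(t_w)\ \Big|\ O\text{ has leg vector }\sigma_i\Bigr\},
\end{equation}
and let $h_i(y,t)=\frac12(N_i(y,t)+N_i(-y,t))$ and $h(y,t)=\max_ih_i(y,t)$. The results of Section \ref{sec:formula} extend to these functions.

\begin{lemma}\label{lem:stretched}
	For each $(y,t)$, at least two of the numbers $h_i(y,t)$ are equal to $h(y,t)$. For almost every $t\in\R^W$, we have
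	\begin{equation}\label{eq:stretched}
		n_i(G,\lambda(t))=\kappa\int_{\R^{E-T}}e^{-h(y,t)}\bigl(1+h(y,t)-h_i(y,t)\bigr)\,dy.
	\end{equation}
\end{lemma}
\begin{proof}
	Changing the sign of $t_w$ has the same effect as interchanging the labels $1$ and $2$ at $w$. Hence it is enough to consider $t\in\R_{\geq0}^W$.

	For a vector $m\in\Z^W$ with positive entries, let $G_m$ be the unweighted gadget obtained by replacing each $w\in W$ with a chain of length $m_w$, so that the half-edges $0,1,2,3$ at $w$ become the corresponding legs of the chain. This does not change $\kappa$. By Example \ref{ex:chain},
	\begin{equation}\label{eq:G_m}
		n_i(G_m)=2^{\sum_wm_w}\,n_i(G,\lambda(m)).
	\end{equation}
	We compute the left-hand side by Theorem \ref{thm:formula}. As a spanning tree of $G_m$, take $T$ together with one edge from each double edge of the chains. Denote the coordinates of the other edges of the chain at $w$ by $z_{w,1},\dots,z_{w,m_w}$. Let the reference orientation of each chain go from its first vertex to its last vertex. Put $t_w(z)=\sum_l|z_{w,l}|$, and denote the functions \eqref{eq:h} of $G_m$ by $N_i^m(y,z)$ and $h_i^m(y,z)$.

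	Each Eulerian orientation of $G_m$ extends an Eulerian orientation $O$ of $G$. Let us describe the extensions of a given $O$ to the chain at $w$. Let $\varepsilon_w(O)$ be half of the net flow that enters $w$ along the half-edges $0$ and $1$. If $c_w(O)\neq1$, then $\varepsilon_w(O)=0$. In this case each double edge is a directed $2$-cycle, and the directions of these cycles can be chosen freely, so the largest possible contribution of the chain to $N_i^m$ is $t_w(z)$. If $c_w(O)=1$, then $\varepsilon_w(O)=\pm1$, and all edges of the chain are forced to go in the same direction, so the contribution is $\varepsilon_w(O)\sum_lz_{w,l}$. In both cases, the contribution is
	$$t_w(z)-\pi_{c_w(O)}(t_w(z))+\varepsilon_w(O)\sum_lz_{w,l}.$$

	The number $\varepsilon_w(O)$ is a linear function of the circulation $f_O$, and a circulation of $H$ is a linear function of its values on $E-T$ and on the legs. Hence there is a linear map $L$ with values in $\R^{E-T}$, and a bilinear form $\ell$, such that
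	$$\sum_w\varepsilon_w(O)\sum_lz_{w,l}=\langle f_O,Lz\rangle+\ell(\sigma,z)$$
	for each $O$, where $\sigma$ is the leg vector of $O$. It follows that
	$$N_i^m(y,z)=N_i(y+Lz,t(z))+\sum_wt_w(z)+\ell(\sigma_i,z).$$
	Since $t(-z)=t(z)$, averaging the values at $(y,z)$ and $(-y,-z)$ gives
	\begin{equation}\label{eq:h_m}
		h_i^m(y,z)=h_i(y+Lz,t(z))+\sum_wt_w(z).
	\end{equation}
	The first statement of the lemma now follows from Lemma \ref{lem:exchange}, applied to $G_m$.

	Denote the left-hand side of \eqref{eq:stretched} by $F(t)$, and its right-hand side by $J(t)\in[0,\infty]$. We substitute \eqref{eq:h_m} into Theorem \ref{thm:formula}, and translate $y$ by $Lz$. The image of the Lebesgue measure of $\R^{m_w}$ under $t_w(z)$ has density $2^{m_w}t_w^{m_w-1}/(m_w-1)!$. Comparing the result with \eqref{eq:G_m}, we obtain
	$$F(m)=\int_{\R^W_{\geq0}}J(t)\prod_{w\in W}\frac{t_w^{m_w-1}e^{-t_w}}{(m_w-1)!}\,dt.$$
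	The factor belonging to $w$ is a probability density with mean $m_w$, and $F$ is affine in each $t_w$ on $\R_{\geq0}^W$. Hence the same equality holds with $F(t)$ in place of $J(t)$. As $m$ was arbitrary, the measures $J(t)e^{-\sum t_w}dt$ and $F(t)e^{-\sum t_w}dt$ have the same moments. By monotone convergence, the integrals of $e^{\langle\theta,t\rangle}$ with respect to them agree for each $\theta\in(0,1)^W$, and these integrals are finite because $F$ is a polynomial. By the uniqueness of the Laplace transform, $J=F$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
	The set $\mathcal R$ is closed, and the vectors with distinct positive entries are dense in it. Indeed, a vector of $\mathcal R$ with a zero entry lies on a coordinate axis, and $(1,\varepsilon,\varepsilon)\in\mathcal R$ for $0<\varepsilon\leq1$, while for positive vectors we can perturb the triangle formed by the reciprocals. By continuity, we may therefore assume that each $\lambda^w$ has distinct positive entries. After rescaling the weights and relabeling the half-edges, we have
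	$$\lambda^w=(1+D_w,\ 1+D'_w,\ 1)\qquad\text{with }D_w,D'_w>0.$$
	The condition $\lambda^w\in\mathcal R$ implies that $D_wD'_w\leq1$. Define $a_w,b_w>0$ by
	$$a_w+b_w=\frac1{\sqrt{D_wD'_w}}\geq1\qquad\text{and}\qquad\frac{b_w}{a_w}=\sqrt{\frac{D_w}{D'_w}},$$
	and let $\psi_w(t)=a_wt^++b_wt^-$. Then $D_w=\frac{b_w}{a_w(a_w+b_w)}$ and $D'_w=\frac{a_w}{b_w(a_w+b_w)}$. With $K_w=1/a_w+1/b_w$, this gives
	\begin{equation}\label{eq:average}
		\int_\R e^{-\psi_w(t)}\,(1+t^+,\,1+t^-,\,1)\,dt=\Bigl(K_w+\frac1{a_w^2},\ K_w+\frac1{b_w^2},\ K_w\Bigr)=K_w\lambda^w.
	\end{equation}

	A function of the form $at^++bt^-$ is convex if $a+b\geq0$. Since $a_w+b_w\geq1$, the functions $\psi_w-\pi_c$ are convex for $c=1,2,3$. By \eqref{eq:N_t}, the function $N_i(y,t)+\sum_w\psi_w(t_w)$ is then a maximum of convex functions of $(y,t)$. Hence
	$$\hat h_i(y,t)=h_i(y,t)+\sum_{w\in W}\psi_w(t_w)$$
	is convex on $\R^{E-T}\times\R^W$. Let $\hat h=\max_i\hat h_i$. By Lemma \ref{lem:stretched}, this maximum is attained at least twice at each point. By the same lemma, the linearity of $n_i$ in each weight vector, and \eqref{eq:average},
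	$$\kappa\iint e^{-\hat h}(1+\hat h-\hat h_i)\,dy\,dt=\int_{\R^W}e^{-\sum_w\psi_w(t_w)}\,n_i(G,\lambda(t))\,dt=n_i(G,\lambda)\prod_{w\in W}K_w.$$
	Thus Lemma \ref{lem:convex} applies to $\hat h_1,\hat h_2,\hat h_3$, taken in any order. It shows that the numbers $n_i(G,\lambda)$ are positive, and that their reciprocals satisfy the triangle inequality.
\end{proof}

\begin{coroll}
	The bound of Corollary \ref{cor:no_simulation} remains valid for gadgets whose vertices of degree four carry arbitrary weights from $\mathcal R$.
\end{coroll}
\begin{proof}
	The proof of Corollary \ref{cor:no_simulation} only used that the signature belongs to $\mathcal R$.
\end{proof}

\begin{remark}
	Up to scaling, the positive triples with $1/\lambda_3=1/\lambda_1+1/\lambda_2$ are $(1-p,\ p,\ p(1-p))$ for $0<p<1$. These are the weights of the integrable intersecting loop model of Martins, Nienhuis and Rietman \cite{MNR} when closed loops have weight zero. Hence these integrable weights form the boundary of the closed class in Theorem \ref{thm:weighted}. For such a triple, the spectral parameter $p$ is the number that appears in \eqref{eq:tangent}.
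\end{remark}

\end{document}
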